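# A short proof that there may be no nowhere dense ultrafilter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Shelah's theorem that consistently there is no nowhere dense ultrafilter. The forcing is a countable support product of copies of one fixed Silver-type poset. The proof uses no iteration, preservation theorem or diamond principle, and it allows the continuum to be arbitrarily large.

## 1. Introduction

All ultrafilters are nonprincipal ultrafilters on $\omega$. An ultrafilter $\mathcal U$ is *nowhere dense* if for every $f:\omega\to\mathbb Q$ there is a nowhere dense $N\subseteq\mathbb Q$ with $f^{-1}[N]\in\mathcal U$. If $f$ witnesses that this fails, then also $f^{-1}[N]\notin\mathcal U$ for every nowhere dense $N\subseteq\mathbb R$.

### Previous results

Answering a question of van Douwen [6] (see also Baumgartner [2]), Shelah [9] proved the following.

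> Assume CH and $\diamondsuit_{\{\gamma<\omega_2:\,\mathrm{cf}(\gamma)=\omega_1\}}$. Then some proper $\aleph_2$-cc forcing of cardinality $\aleph_2$ forces that there is no nowhere dense ultrafilter.

The simplest previous proof known to me is that of Raghavan and Steprāns [8, §2]. Like Shelah's, it assigns a forcing to each maximal ideal. Properness and the Sacks property are proved by interleaving two fusions and using maximality to select one of them. The forcings are then iterated along a diamond sequence, and the proof invokes the preservation theorems for properness and for the Sacks property.

Cancino-Manríquez and Zapletal [3] obtained models with no nowhere dense ultrafilter and arbitrarily large continuum, in which moreover all ultrafilters are Tukey top. They use a Sacks iteration followed by a specially constructed suborder of a product of forcings that depend on filters.

For the weaker conclusion that there are no P-points, a product of Silver forcings suffices. This is due to Chodounský and Guzmán [4], with a simpler proof by Chodounský, Guzmán and Verner [5].

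### What is new

We show that a plain product also eliminates nowhere dense ultrafilters. In Section 2 we define finite sets $F_n$. Let $\mathbb S$ be Silver forcing with the alphabet $F_n$ at position $n$, and let $\mathbb P_\kappa$ be the countable support product of $\kappa$ copies of $\mathbb S$. Write $\mathfrak c$ for the ground-model continuum.

**Theorem.** *For every cardinal $\kappa>\mathfrak c$, the forcing $\mathbb P_\kappa$ is proper, is $\mathfrak c^+$-cc, has cardinality $\kappa^{\aleph_0}$, and forces that there is no nowhere dense ultrafilter. If in addition CH holds and $\kappa^{\aleph_0}=\kappa$, it preserves cardinals and forces $2^{\aleph_0}=\kappa$.*

Under CH we have $\aleph_2^{\aleph_0}=\aleph_2$. Thus the case $\kappa=\aleph_2$ gives Shelah's theorem in full, without the diamond hypothesis.

The poset $\mathbb S$ does not depend on an ultrafilter, so no ultrafilter has to be guessed and one ordinary fusion suffices. Apart from basic facts about forcing and properness, the only result we quote is the $\Delta$-system lemma.

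The new idea is to use the nowhere density of the ultrafilter **twice**. Applied to a generic sequence, it gives a nowhere dense set $N$. Applied to a ground-model sequence read off from a condition, it gives a nowhere dense set $M$. We then extend the condition by inserting Möbius transformations that move $M$ off $N$.

The other ingredients are borrowed. Covering new nowhere dense sets by old ones is part of Shelah's strategy, and alternating between even and odd intervals occurs in [9] and [4]. Our running products are a noncommutative version of the modular counting in [4, 5]. The use of a coordinate that plays no part in deciding the ultrafilter on old sets comes from [4], where the product argument is credited to Zapletal. Silver forcing with growing alphabets and fusion in products are classical; see [7] and [1].

Throughout, $q\le p$ means that $q$ is stronger than $p$.

## 2. Moving nowhere dense sets

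Let $X=\mathbb Q\cup\{\infty\}$, viewed as a subspace of the circle $\mathbb R\cup\{\infty\}$. A *rational interval* is a set $(a,b)\cap\mathbb Q$ with rational $a<b$. A subset of $X$ is nowhere dense exactly when every rational interval contains a rational interval disjoint from it.

A nowhere dense ultrafilter also has its defining property for maps $\omega\to X$. To see this, replace the value $\infty$ by $0$, and then add $\infty$ to the nowhere dense set obtained.

Let $\Gamma$ be the group, under composition, of the maps
$$x\mapsto \frac{ax+b}{cx+d}\qquad(a,b,c,d\in\mathbb Q,\ ad\ne bc).$$
It is a countable group of homeomorphisms of $X$. We write $1$ for its identity.

**Lemma 1.** *If $M,N\subseteq X$ are nowhere dense, then $h[M]\cap N=\emptyset$ for some $h\in\Gamma$.*

*Proof.* Choose rationals $a,b$ and a rational $\varepsilon>0$ such that $M$ misses $[a-\varepsilon,a+\varepsilon]$ and $N$ misses $[b-\varepsilon,b+\varepsilon]$. The map $h(x)=b+\varepsilon^2/(x-a)$ sends $M$ into the latter interval. ∎

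Enumerate $\Gamma$ without repetition as $\gamma_0=1,\gamma_1,\gamma_2,\dots$. Define finite subsets of $\Gamma$ recursively by
$$K_0=\{1\},\qquad F_n=\{a^{-1}\gamma_j\,a: a\in K_n,\ j\le n\},\qquad K_{n+1}=K_nF_n.$$
Note that $1\in F_n$. For $g\in\prod_nF_n$, put
$$\pi_n(g)=g(0)g(1)\cdots g(n-1)\in K_n,\qquad x_g(n)=\pi_n(g)(\infty).$$
Thus $x_g$ is a function from $\omega$ to $X$.

Let $\mathbb S$ consist of the partial functions $s$ on $\omega$ with coinfinite domain such that $s(n)\in F_n$ for all $n\in\operatorname{dom}s$. It is ordered by reverse inclusion. The numbers outside $\operatorname{dom}s$ are the *holes* of $s$. Let $\bar s\in\prod_nF_n$ be obtained by filling every hole of $s$ with $1$.

**Lemma 2.** *Let $s\in\mathbb S$, and let $M,N\subseteq X$ be nowhere dense. There are $s_0,s_1\le s$ in $\mathbb S$ and $A_0,A_1\subseteq\omega$ such that:*

(a) *$A_0\cup A_1$ contains all but finitely many elements of $x_{\bar s}^{-1}[M]$;*

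(b) *if $e<2$ and $g\in\prod_iF_i$ extends $s_e$, then $x_g(n)\notin N$ for all $n\in A_e$.*

*Proof.* Put $d_n=\pi_n(\bar s)\in K_n$. We choose holes $n_0<n_1<\cdots$ of $s$ and maps $h_k\in\Gamma$, starting with any hole $n_0$.

Given $n_k$, the set $L_k=K_{n_k+1}\,d_{n_k+1}^{-1}$ is finite, so $\bigcup_{a\in L_k}a^{-1}[N]$ is nowhere dense. By Lemma 1 there is $h_k\in\Gamma$ such that
$$(ah_k)[M]\cap N=\emptyset\qquad\text{for all }a\in L_k.\tag{1}$$
Write $h_k=\gamma_j$, and let $n_{k+1}$ be a hole of $s$ greater than both $n_k$ and $j$. Then
$$c_k:=d_{n_{k+1}}^{-1}\,h_k\,d_{n_{k+1}}\in F_{n_{k+1}}.$$

For $e<2$, obtain $s_e$ from $\bar s$ as follows: for every $k\equiv e\pmod 2$, erase the value at $n_k$ and change the value at $n_{k+1}$ to $c_k$. Only holes of $s$ are affected, and infinitely many values are erased. Hence $s_e\in\mathbb S$ and $s_e\le s$. Put
$$A_e=x_{\bar s}^{-1}[M]\ \cap\bigcup_{k\equiv e\ (\mathrm{mod}\ 2)}(n_{k+1},n_{k+2}].$$
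The set $A_0\cup A_1$ contains every element of $x_{\bar s}^{-1}[M]$ above $n_1$, so (a) holds.

For (b), let $g\supseteq s_e$ and $n\in A_e$. Take $k\equiv e\pmod 2$ with $n_{k+1}<n\le n_{k+2}$, and write $l=n_k+1$ and $m=n_{k+1}$. On $[l,n)$, the function $g$ agrees with $\bar s$ except possibly at $m$, where $g(m)=c_k$. Also $d_{m+1}=d_m$, because $\bar s(m)=1$. Therefore
$$\pi_n(g)=\pi_l(g)\,(d_l^{-1}d_m)\,(d_m^{-1}h_kd_m)\,(d_{m+1}^{-1}d_n)=a\,h_k\,d_n,$$
where $a=\pi_l(g)d_l^{-1}\in L_k$. Evaluating at $\infty$ gives $x_g(n)=(ah_k)(x_{\bar s}(n))$. Since $x_{\bar s}(n)\in M$, (1) shows that $x_g(n)\notin N$. ∎

The value $x_g(n)$ depends only on $g\restriction n$. Hence (b) also holds for functions $g$ in any forcing extension.

## 3. The product

Fix a cardinal $\kappa>\mathfrak c$. We regard a condition in $\mathbb P=\mathbb P_\kappa$ as a countable partial function $p$ on $\kappa\times\omega$ each of whose *rows*
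$$p^\alpha:n\mapsto p(\alpha,n)$$
belongs to $\mathbb S$. The order is reverse inclusion. The *support* of $p$ is $\{\alpha:p^\alpha\neq\emptyset\}$, and the *holes* of $p$ are the pairs outside its domain.

A *filling* of a finite set $H\subseteq\kappa\times\omega$ is a function $t$ on $H$ with $t(\alpha,n)\in F_n$. There are only finitely many fillings of $H$. If $H$ consists of holes of $p$, then $p\cup t$ is a condition. In particular, each row $g^\alpha$ of the union of a generic filter is a total function in $\prod_nF_n$.

The next two lemmas are standard arguments. They use only that the sets $F_n$ are finite and nonempty.

**Lemma 3.** *$\mathbb P$ has cardinality $\kappa^{\aleph_0}$ and is $\mathfrak c^+$-cc.*

*Proof.* Conditions are countable subsets of $\kappa\times\omega\times\Gamma$, and every countable subset of $\kappa$ is a support. This gives the cardinality.

Since $\mathfrak c^{\aleph_0}=\mathfrak c$, the $\Delta$-system lemma shows that among any $\mathfrak c^+$ conditions there are $\mathfrak c^+$ whose supports have the same pairwise intersection $R$. As $R$ is countable, there are at most $\mathfrak c$ possible restrictions to $R\times\omega$. So two of these conditions have the same restriction, and their union is a common extension. ∎

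**Lemma 4.** *$\mathbb P$ is proper, and it forces that every nowhere dense subset of $X$ is contained in a nowhere dense set from the ground model.*

*Proof.* Suppose $p$ forces that $\dot N\subseteq X$ is nowhere dense. Let $\theta$ be a sufficiently large regular cardinal, and let $\mathfrak M\prec H(\theta)$ be countable with $\kappa,\mathbb P,p,\dot N\in\mathfrak M$. We find an $(\mathfrak M,\mathbb P)$-generic $q\le p$ and a nowhere dense $N$ such that $q\Vdash\dot N\subseteq N$. This proves both assertions, since for properness we can take $\dot N$ to name the empty set.

List the dense open subsets of $\mathbb P$ that belong to $\mathfrak M$ as $(D_k)_{k<\omega}$, and the rational intervals as $(I_k)_{k<\omega}$. List $\mathfrak M\cap\kappa$ as $(\alpha_k)_{k<\omega}$, with each element repeated infinitely often.

We construct conditions $p=p_0\ge p_1\ge\cdots$ and finite sets $\emptyset=H_0\subseteq H_1\subseteq\cdots$, each in $\mathfrak M$, such that $H_k$ consists of holes of $p_k$. We also choose rational intervals $J_k\subseteq I_k$ such that, for every filling $t$ of $H_k$,
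$$p_{k+1}\cup t\in D_k\qquad\text{and}\qquad p_{k+1}\cup t\Vdash\dot N\cap J_k=\emptyset.\tag{2}$$

Stage $k$ is carried out inside $\mathfrak M$. Start with $(r,J)=(p_k,I_k)$ and treat the finitely many fillings $t$ of $H_k$ in turn. Given $t$, choose $r'\le r\cup t$ in $D_k$ and a rational interval $J'\subseteq J$ such that $r'\Vdash\dot N\cap J'=\emptyset$. Replace $(r,J)$ by $(r'\setminus t,J')$. This strengthens $r$, shrinks $J$, and keeps the elements of $H_k$ as holes.

Let $(p_{k+1},J_k)$ be the final pair. Then (2) holds, because $p_{k+1}\cup t$ extends the condition $r'$ chosen for $t$. Form $H_{k+1}$ by adding to $H_k$ one new hole of $p_{k+1}$ in row $\alpha_k$.

Let $q=\bigcup_kp_k$. Every element of $\bigcup_kH_k$ is a hole of $q$, so each row with index in $\mathfrak M$ has infinitely many holes. The other rows are empty, since $p_k\subseteq\mathfrak M$ for every $k$. Thus $q$ is a condition.

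Any extension of $q$ can be extended further to be defined on all of $H_k$, and it then lies below some $p_{k+1}\cup t$. So for each $k$, the conditions in (2) form a subset of $D_k\cap\mathfrak M$ that is predense below $q$. Hence $q$ is $(\mathfrak M,\mathbb P)$-generic, and $q$ forces that $\dot N$ is contained in the nowhere dense set $N=X\setminus\bigcup_kJ_k$. ∎

## 4. Proof of the Theorem

Lemmas 3 and 4 give the cardinality, the chain condition and properness.

**There is no nowhere dense ultrafilter.** Suppose that $p^*$ forces that $\dot{\mathcal U}$ is a nowhere dense ultrafilter. By Lemma 4 we have:

$(*)$ If $p\le p^*$ and $\dot f$ names a function $\omega\to X$, then there are $q\le p$ and a ground-model nowhere dense $N\subseteq X$ such that $q\Vdash\dot f^{-1}[N]\in\dot{\mathcal U}$.

For every $A\subseteq\omega$ in the ground model, fix a maximal antichain $W_A$ of conditions deciding "$A\in\dot{\mathcal U}$". By Lemma 3, these antichains contain at most $\mathfrak c$ conditions in total. Since supports are countable and $\kappa>\mathfrak c$, there is $\alpha<\kappa$ such that
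$$r^\alpha=\emptyset\qquad\text{for all }A\subseteq\omega\text{ and all }r\in W_A.\tag{3}$$

Let $\dot g$ name the generic row $g^\alpha$. Apply $(*)$ to $x_{\dot g}$ to obtain $p\le p^*$ and a nowhere dense $N$ with
$$p\Vdash x_{\dot g}^{-1}[N]\in\dot{\mathcal U}.$$
Put $s=p^\alpha$. Apply $(*)$ again, now to the ground-model function $x_{\bar s}$, to obtain $q\le p$ and a nowhere dense $M$ with
$$q\Vdash x_{\bar s}^{-1}[M]\in\dot{\mathcal U}.$$

Let $s_0,s_1,A_0,A_1$ be given by Lemma 2 for $s,M,N$. By Lemma 2(a) and nonprincipality, $q\Vdash A_0\cup A_1\in\dot{\mathcal U}$. Strengthening $q$, we may assume that $q\Vdash A_e\in\dot{\mathcal U}$ for a particular $e<2$, and that $q\le r$ for some $r\in W_{A_e}$. Since $r$ decides this statement,
$$r\Vdash A_e\in\dot{\mathcal U}.$$

Let $q'$ be obtained from $q$ by discarding row $\alpha$ and putting $s_e$ in its place. The condition $q'$ need not extend $q$. However, $q'\le p$ because $s_e\le s=p^\alpha$, and $q'\le r$ by (3). Thus $q'$ forces that both $x_{\dot g}^{-1}[N]$ and $A_e$ belong to $\dot{\mathcal U}$.

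But $q'$ also forces $s_e\subseteq\dot g$. By Lemma 2(b), it therefore forces that these two sets are disjoint. This is a contradiction.

**The size of the continuum.** Assume CH and $\kappa^{\aleph_0}=\kappa$. Then $\mathbb P$ is proper and $\aleph_2$-cc, so it preserves cardinals. Since $|F_n|\ge2$ for $n\ge1$, the generic rows $g^\alpha$ are pairwise distinct by density. Hence $2^{\aleph_0}\ge\kappa$ in the extension $V[G]$.

By properness, every subset of $\omega$ in $V[G]$ has the form $\{n:G\cap C_n\neq\emptyset\}$ for a ground-model sequence $(C_n)_{n<\omega}$ of countable subsets of $\mathbb P$. There are only $\kappa^{\aleph_0}=\kappa$ such sequences, so $2^{\aleph_0}=\kappa$ in $V[G]$. ∎

**Remark.** Lemma 2 uses the growth of the alphabets $F_n$. The proof does not decide whether there are nowhere dense ultrafilters after forcing with a product of ordinary two-valued Silver forcings.

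## References

1. J. E. Baumgartner, *Sacks forcing and the total failure of Martin's axiom*, Topology Appl. 19 (1985), 211–225.
2. J. E. Baumgartner, *Ultrafilters on $\omega$*, J. Symbolic Logic 60 (1995), 624–639.
3. J. Cancino-Manríquez and J. Zapletal, *On the Isbell problem*, arXiv:2410.08699.
4. D. Chodounský and O. Guzmán, *There are no P-points in Silver extensions*, Israel J. Math. 232 (2019), 759–773.
5. D. Chodounský, O. Guzmán and J. Verner, *An easy proof that there may be no P-points*, arXiv:2608.26454.
6. E. K. van Douwen, *Remote points*, Dissertationes Math. 188 (1981).
7. A. W. Miller, *Some properties of measure and category*, Trans. Amer. Math. Soc. 266 (1981), 93–114.
8. D. Raghavan and J. Steprāns, *Adding ultrafilters to Shelah's model for no nowhere dense ultrafilters*, arXiv:2408.04446.
9. S. Shelah, *There may be no nowhere dense ultrafilter*, in Logic Colloquium '95 (Haifa), Lecture Notes in Logic 11, Springer, 1998, 305–324; arXiv:math/9611221.
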